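# The size–stretch trade-off for directed diameter spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many edges of an unweighted digraph must be kept so that its diameter grows by a factor of at most $\alpha<2$? We prove that the answer is $\Theta(n^{1+1/k})$ whenever $2-\frac1k<\alpha<2-\frac1{k+1}$, and $\Theta(n^{3/2})$ at $\alpha=3/2$. The bounds are unconditional, have no logarithmic factors, and assume nothing about the diameter. We also show that the upper bound fails by a polynomial factor at $\alpha=2-\frac1k$ for every $k\ge5$. Weighted digraphs behave differently: they can require $n^{17/16-o(1)}$ edges at every fixed stretch below 2, even when all edges are short compared with the diameter.

## 1. Introduction

Let $G=(V,E)$ be a strongly connected digraph with $n\ge2$ vertices, $m$ edges and diameter $D$. Graphs are unweighted unless stated otherwise. Following Choudhary and Gold [CG], an *$\alpha$-diameter spanner* is a spanning subgraph of diameter at most $\lceil\alpha D\rceil$.

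Let $f_\alpha(n)$ be the least number such that every such $G$ with at most $n$ vertices has an $\alpha$-diameter spanner with at most that many edges. An in-tree and an out-tree at one vertex give $f_2(n)\le 2n$, so the question concerns $\alpha<2$.

### Previous results

Choudhary and Gold proved the following.

- $f_{3/2}(n)=O(n^{3/2}\sqrt{\log n})$. In a weighted graph with maximum edge length $W$, the same size suffices for diameter $\frac32D+W$.
- There is a $5/3$-diameter spanner with $O(n^{4/3}D^{1/3}\log^{2/3}n)$ edges.
- $f_\alpha(n)=\Omega(n^2)$ for $\alpha<3/2$, and $f_\alpha(n)=\Omega(n^{3/2})$ for $\alpha<5/3$.

I know of no later improvement, and of no superlinear lower bound for any fixed $\alpha\ge5/3$.

The closest later work concerns the time needed to approximate the diameter. Li [Li] and Dalirrooyfard and Wein [DW] proved conditional lower bounds with thresholds at $2-1/k$. Li also gave a nondeterministic $(2-1/k+\varepsilon)$-approximation based on pairs of dominating sets.

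For bounded $D$, a spanner with $\widetilde O(n^{1+1/k})$ edges should be regarded as implicit in Li's method. For general $D$, one could combine that method with approximate distance preservers, which have size $\widetilde O(np^{1/3}+(np)^{2/3})$ for $p$ pairs [KP, BW]. This does not go below $n^{4/3}$ for any $k$.

### New results

**Theorem 1 (the trade-off).** Fix an integer $k\ge1$ and a real $\alpha$ with $2-\frac1k<\alpha<2-\frac1{k+1}$. Then
$$f_\alpha(n)=\Theta(n^{1+1/k}).$$
Moreover, $f_{3/2}(n)=\Theta(n^{3/2})$. Among graphs whose diameter is at most a sufficiently large constant, the bound $\Theta(n^{1+1/k})$ also holds at $\alpha=2-\frac1k$.

Thus the answer is $\Theta(n^{3/2})$ on $[\frac32,\frac53)$, $\Theta(n^{4/3})$ on $(\frac53,\frac74)$, $\Theta(n^{5/4})$ on $(\frac74,\frac95)$, and so on.

The next two theorems show that Theorem 1 cannot be extended to all breakpoints or to weighted graphs.

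**Theorem 2 (breakpoints).** For fixed $k\ge3$,
$$f_{2-1/k}(n)=\widetilde O\Big(n^{1+\frac{k-1}{(k-1)^2+1}}\Big).$$
For fixed $k\ge5$,
$$f_{2-1/k}(n)=\Omega\Big(n^{1+\frac{3k+3}{3k^2+2k+4}}\Big).$$

In particular, stretch exactly $5/3$ is achievable with $\widetilde O(n^{7/5})$ edges for every $D$. For $k\ge5$, both exponents lie strictly between $1+\frac1k$ and $1+\frac1{k-1}$.

**Theorem 3 (weights).** Fix $\delta>0$ and an integer $t\ge1$. There are arbitrarily large digraphs with positive edge lengths, maximum length $W$ and diameter $D\ge tW$, in which every spanning subgraph of diameter less than $2D-4W$ has $\Omega(n^{17/16-\delta})$ edges.

Hence a guarantee of the form $\alpha D+O(W)$ requires this many edges for every fixed $\alpha<2$.

### Sources of ideas

The upper bound starts from the dominating-set pairs of [CG], chained across $k$ scales as in [Li]. We add a thinning step to remove the dependence on $D$, and a halving iteration to remove the logarithms. The sampled balls are those of Thorup and Zwick [TZ].

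All our lower bounds come from one reduction, Lemma 7. Its product gadgets and return edges are inspired by [BRSVW, DW, Li]. Theorems 2 and 3 also use the dense Ruzsa–Szemerédi graphs of Alon, Moitra and Sudakov [AMS] and the convex-position path systems of [H, CE, AB]. All ingredients are proved below.

We write $[N]=\{1,\dots,N\}$. Distance to or from a set is the minimum over its elements.

## 2. Upper bounds

Let $T$ consist of $\lceil\tau\rceil$ independent uniformly random vertices, and put
$$B(x)=\{v:\operatorname{dist}(x,v)<\operatorname{dist}(x,T)\}.$$
Order the vertices by distance from $x$. If $|B(x)|\ge j$, then none of the first $j$ vertices was sampled. Therefore
$$\mathbb E|B(x)|\le\sum_{j=1}^n(1-j/n)^{\tau}\le n/\tau. \tag{1}$$

**Proposition 4.** $f_{3/2}(n)=O(n^{3/2})$.

*Proof.* Take $\tau=\sqrt n$, and define $B^-(x)$ like $B(x)$ in the reversed graph. Let $H$ contain a shortest-path in-tree and out-tree at every vertex of $T$. For every $x$, also include a shortest-path out-tree from $x$ spanning $B(x)$, and a shortest-path in-tree to $x$ spanning $B^-(x)$. By (1), the expected size is $O(n^{3/2})$.

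Consider vertices $x,y$. If $\operatorname{dist}(x,T)$ or $\operatorname{dist}(T,y)$ is at most $\lceil D/2\rceil$, then $H$ has an $x$–$y$ walk through $T$ of length at most $\lceil3D/2\rceil$. Otherwise a middle vertex of a shortest $x$–$y$ path lies in $B(x)\cap B^-(y)$, and $H$ preserves their distance exactly. ∎

**Lemma 5 (thin dominating pairs).** Let $U\subseteq V$ be nonempty, let $\ell\ge1$ be an integer, and let $1\le\tau\le n/\ell$. There are nonempty sets $T,S$ and an integer $r\ge0$ such that:

1. $|T|\le2\tau$ and $|S|\le5n/(\ell\tau)$;
2. at least half of the vertices $x\in U$ satisfy $\operatorname{dist}(x,T)\le r$;
3. $\operatorname{dist}(S,y)\le D+\ell-r$ for every $y\in V$.

They can be found in $O(m)$ expected time.

*Proof.* Sample $T$ as above. Let $r$ be a median of the values $\operatorname{dist}(x,T)$, $x\in U$, chosen among those values. Pick $x$ uniformly from the at least $|U|/2$ vertices of $U$ whose value is at least $r$. By (1), $\mathbb E|B(x)|\le2n/\tau$. Repeat the whole experiment until $|B(x)|\le4n/\tau$. Each trial succeeds with probability at least $1/2$.

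If $r=0$, take $S=\{x\}$. Otherwise let
$$B=\{v:\operatorname{dist}(x,v)\le r-1\}\subseteq B(x).$$
Following a shortest path from $x$ to $y$ shows that $\operatorname{dist}(B,y)\le D-r+1$ for every $y$.

Partition $B$ into $\ell$ classes according to $\operatorname{dist}(x,v)$ modulo $\ell$. Let $S$ consist of $x$ and a smallest class. Then $|S|\le1+4n/(\ell\tau)\le 5n/(\ell\tau)$. Starting at any $v\in B$ and walking backwards along a shortest $x$–$v$ path, we meet $S$ within $\ell-1$ steps. This gives property 3. ∎

**Theorem 6.** For all integers $k\ge2$ and $1\le\ell\le D$, there is a spanning subgraph with diameter at most
$$D+\big\lceil(1-1/k)(D+\ell-1)\big\rceil$$
and with
$$O\Big((k+\log D)\,n\,(n/D)^{1/k}(D/\ell)^{1-1/k}\Big)$$
edges. The implied constant is absolute.

*Proof.* We work in rounds and maintain a set $U$ of unserved vertices, initially $V$. Each round gives at least half of $U$ paths of the required length to all of $V$.

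*Choosing the sets.* Put
$$\lambda=D/\ell,\qquad \tau_0=\min\{|U|,n/D\},\qquad \tau_i=\tau_0^{1-i/k}\lambda^{i/k}\quad(0\le i\le k).$$
Both $\tau_0$ and $\tau_k=\lambda$ lie in $[1,n/\ell]$, so every $\tau_i$ does.

For $1\le i\le k-1$, apply Lemma 5 with $\tau_i$ to get $T_i,S_i,r_i$. Set $T_0=U$, $r_0=0$ and $S_k=V$. Write $e_i=\max_y\operatorname{dist}(S_i,y)$, so that $e_k=0$. Then
$$\sum_{i=0}^{k-1}(r_i+e_{i+1})=\sum_{i=1}^{k-1}(r_i+e_i)\le(k-1)(D+\ell).$$
An index $i$ minimizing $r_i+e_{i+1}$ therefore satisfies
$$r_i+e_{i+1}\le\lfloor(1-1/k)(D+\ell)\rfloor=\lceil(1-1/k)(D+\ell-1)\rceil.$$

Add a shortest-path forest into $T_i$, a shortest-path forest out of $S_{i+1}$, and a shortest path for every pair in $T_i\times S_{i+1}$. Every $x\in U$ with $\operatorname{dist}(x,T_i)\le r_i$ now reaches every vertex within distance $r_i+D+e_{i+1}$. Remove these vertices from $U$.

*Counting edges.* The quantity
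$$M=n\lambda\,\tau_i/\tau_{i+1}=n\lambda^{1-1/k}\tau_0^{1/k}$$
does not depend on $i$ and is at least $n$. The two forests have at most $2M$ edges. Choose the connecting paths from shortest-path trees rooted at the vertices of the smaller of $T_i$ and $S_{i+1}$. The number of edges in their union is at most
$$
\begin{cases}
\min\{D|U|,n\}\,|S_1|=D\tau_0|S_1|\le5M,& i=0,\\
D\,|T_i|\,|S_{i+1}|\le10M,&0<i<k-1,\\
n\,|T_{k-1}|\le2M,&i=k-1.
\end{cases}
$$
In round $j=0,1,\dots$ we have $|U|\le n2^{-j}$. The theorem follows from
$$\sum_{j\ge0}\min\{n2^{-j},n/D\}^{1/k}=O\big((k+\log D)(n/D)^{1/k}\big).\qquad∎$$

**Upper bounds in Theorem 1.** The case $k=1$ is trivial. For $k\ge2$ and $0<\varepsilon<1$, take $\ell=\lfloor\varepsilon D\rfloor+1$. Theorem 6 gives a $(2-\frac1k+\varepsilon)$-diameter spanner of size
$$O\big(\varepsilon^{-1}(k+\log D)\,n\,(n/D)^{1/k}\big)=O(\varepsilon^{-1}k\,n^{1+1/k}), \tag{2}$$
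because $D^{-1/k}\log D=O(k)$. Taking $\ell=1$ gives stretch exactly $2-\frac1k$ and size
$$O\big((k+\log D)\,n^{1+1/k}D^{1-2/k}\big). \tag{3}$$
This covers bounded $D$. Proposition 4 covers $\alpha=3/2$.

The construction is also efficient. In every case $|T_i||S_{i+1}|\le10M$, so a round takes $O(k+\sqrt M)$ breadth-first searches in expectation. Using a lower estimate of $D$ within a factor 2 to set the parameters changes only constants in the size. For fixed $k$ and $\varepsilon$, the spanner in (2) is thus found in $\widetilde O(mn^{1/2+1/(2k)})$ expected time.

**Upper bound in Theorem 2.** Bound (3) is $\widetilde O(nK_1)$ with $K_1=n^{1/k}D^{1-2/k}$. Bound (2), used with $k-1$ and $\varepsilon=\frac1{k-1}-\frac1k$, is $\widetilde O(nK_2)$ with $K_2=(n/D)^{1/(k-1)}$. Since
$$K_1^kK_2^{(k-1)(k-2)}=n^{k-1},$$
we have $\min\{K_1,K_2\}\le n^{(k-1)/((k-1)^2+1)}$. ∎

## 3. A reduction for lower bounds

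It is easy to force many edges between designated sources and sinks. The difficulty is to make all other pairs close without creating cheap detours. We let a path restart at any time, but allow it to forget its source only gradually.

### Frames and gadgets

A *frame* consists of:

- an integer $L\ge2$ and a partition of $\{0,\dots,L\}$ into consecutive nonempty blocks $I_r=\{a_r,\dots,b_r\}$, for $0\le r\le p$;
- pairwise disjoint sets $X_0,\dots,X_p,Y_0,\dots,Y_p$ with $|X_p|=|Y_0|=1$;
- surjections $X_0\to X_1\to\dots\to X_p$ and $Y_p\to Y_{p-1}\to\dots\to Y_0$, each with fibres of equal size.

"Image" refers to compositions of these maps. The maps exist whenever the sizes form divisibility chains, so we will specify only the sizes.

An *$(i,j)$-gadget* is a digraph whose vertices have real positions in $[0,L]$. Each edge goes to a strictly larger position, and its length is the difference of the positions. The vertices at position $0$ are the *inputs* $X_i$. Those at position $L$ are the *outputs* $Y_j$. All others are *internal*.

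For an internal vertex $z$ at position $\rho$, define
$$i(z)=\max\{r:a_r\le a_i+\rho\},\qquad j(z)=\min\{r:b_r\ge b_j-(L-\rho)\}.$$
Note that $i(z)\ge i$ and $j(z)\le j$. A gadget must satisfy three conditions.

- **(G1)** Every input reaches every output.
- **(G2)** For each internal $z$, all inputs that reach $z$ have the same image $\xi(z)\in X_{i(z)}$.
- **(G3)** For each internal $z$, all outputs reachable from $z$ have the same image $\eta(z)\in Y_{j(z)}$.

If a condition is vacuous for $z$, choose the corresponding image arbitrarily.

The *cost* of a gadget is the least number of edges in a subgraph that connects at least a $(p+1)^{-2}$ fraction of its input–output pairs.

**Lemma 7 (completion).** Suppose we are given an $(i,j)$-gadget $\Gamma_{ij}$ for every $0\le i,j\le p$, with disjoint sets of internal vertices. By adding only unit-length edges to their union, one obtains a digraph $G$ such that:

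1. $L\le\operatorname{diam}(G)\le L+2$;
2. if a spanning subgraph $H$ has diameter $\Lambda<2L$, then $|E(H)|\ge\operatorname{cost}(\Gamma_{ij})$ for some $(i,j)$ with $b_j-a_i\ge2L-\Lambda$.

*Proof.* Call the elements of the sets $X_r$ *$X$-hubs*, and those of the sets $Y_r$ *$Y$-hubs*. Add the following edges:

- $z\to\xi(z)$ and $\eta(z)\to z$, for every internal vertex $z$;
- an edge from every $Y$-hub to the vertex of $X_p$;
- an edge from the vertex of $Y_0$ to every $X$-hub.

Every vertex reaches an $X$-hub within distance 1, and is reached from a $Y$-hub within distance 1. By (G1), $\operatorname{diam}(G)\le L+2$.

A *crossing* is a path from an $X$-hub to a $Y$-hub with no hub in between. Every added edge ends at an $X$-hub or starts at a $Y$-hub, so a crossing uses no added edge. It therefore lies in one gadget and has length exactly $L$. Every path from an $X$-hub to a $Y$-hub contains a crossing. This proves part 1.

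For part 2, take $x\in X_0$, $y\in Y_p$, and an $x$–$y$ path in $H$ of length at most $\Lambda<2L$. It contains exactly one crossing, say in $\Gamma_{ij}$. Hence all its $X$-hubs precede all its $Y$-hubs.

Consider consecutive $X$-hubs $x'\in X_r$ and $x''\in X_{r'}$ on the path. Between them, the path follows one gadget from its input $x'$ to an internal vertex $z$, and then takes the edge to $x''=\xi(z)$. By (G2), $x''$ is the image of $x'$. This part of the path has length at least the position of $z$, which is at least $a_{r'}-a_r$ because $r'=i(z)$. Summing, the crossing starts at the image of $x$ in $X_i$, after length at least $a_i$.

Similarly, consider consecutive $Y$-hubs $y'\in Y_r$ and $y''\in Y_{r'}$. The path takes an edge from $y'=\eta(z)$ to an internal vertex $z$, and follows one gadget to its output $y''$. By (G3), $y'$ is the image of $y''$. This part has length at least $b_{r'}-b_r$ because $r=j(z)$. Summing, the crossing ends at the image of $y$ in $Y_j$, and at least $L-b_j$ length remains.

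Thus $\Lambda\ge a_i+L+(L-b_j)$, and $H\cap\Gamma_{ij}$ connects the images of $x$ and $y$.

Some pair $(i,j)$ occurs for at least a $(p+1)^{-2}$ fraction of $X_0\times Y_p$. The map from this set to $X_i\times Y_j$ has fibres of equal size. So $H\cap\Gamma_{ij}$ connects at least that fraction of its input–output pairs. ∎

### Product gadgets

Let $\kappa:\{0,\dots,L\}\to\{0,\dots,p\}$ be nondecreasing, with $\kappa(0)=0$ and $\kappa(L)=p$. Define a layered graph $\Pi_{ij}^\kappa$ whose layer at position $\rho$ is a copy of
$$X_{\max\{i,\kappa(\rho)\}}\times Y_{\min\{j,\kappa(\rho)\}}.$$
Identify the first layer with $X_i$ and the last with $Y_j$. For every $(x,y)\in X_i\times Y_j$, include the path through the images of $(x,y)$ in successive layers. There are no other edges. Layer $\rho$ has at most $|X_{\kappa(\rho)}||Y_{\kappa(\rho)}|$ vertices.

Let $\iota(\rho)$ be the index of the block containing $\rho$. We call $\Pi_{ij}^\iota$ the *standard gadget*.

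**Lemma 8.** The graph $\Pi^\kappa_{ij}$ is an $(i,j)$-gadget provided that, for all $\rho$,
$$\kappa(\rho)\ge\iota(\rho)\quad\text{and}\quad a_{\kappa(\rho)}\le a_i+\rho. \tag{4}$$
If also $i\le\kappa(\rho)$ and $\kappa(\rho+1)\le j$ for some $\rho$, then its cost is at least
$$|X_{\kappa(\rho)}|\,|Y_{\kappa(\rho+1)}|/(p+1)^2.$$
In particular, the standard gadget is always valid, and its cost is at least $|X_r||Y_{r+1}|/(p+1)^2$ whenever $i\le r<j$.

*Proof.* (G1) holds by construction. Along any edge, the head's $X$-label is the image of the tail's, and the tail's $Y$-label is the image of the head's. Hence every input reaching a vertex $(x',y')$ has image $x'$, and every output reachable from it has image $y'$.

For $z$ at position $\rho$, condition (4) gives $i(z)\ge\max\{i,\kappa(\rho)\}$. Since $b_j-(L-\rho)\le\rho$, we also have $j(z)\le\min\{j,\iota(\rho)\}\le\min\{j,\kappa(\rho)\}$. This proves (G2) and (G3).

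The same observation about labels shows that each input–output pair has a unique path. Under the additional hypothesis, the edges between layers $\rho$ and $\rho+1$ correspond bijectively to $X_{\kappa(\rho)}\times Y_{\kappa(\rho+1)}$. Each of them serves the same number of pairs, which gives the cost bound. ∎

## 4. The lower bound in Theorem 1

Fix $k\ge1$ and $\alpha<2-\frac1{k+1}=\frac{2k+1}{k+1}$. Choose a constant integer $t\ge2$ so large that
$$\big\lceil\alpha((k+1)t+1)\big\rceil\le(2k+1)t-2.$$
Take $p=k$ and blocks of $t$ positions each, so $L=(k+1)t-1$. For an integer $N$, let
$$|X_r|=N^{k-r},\qquad |Y_r|=N^r.$$
Apply Lemma 7 to the standard gadgets. The resulting unweighted graph has $\Theta(N^k)$ vertices and diameter at most $(k+1)t+1$.

An $\alpha$-diameter spanner has diameter at most $(2k+1)t-2=2L-t$. It therefore has at least $\operatorname{cost}(\Gamma_{ij})$ edges for some $(i,j)$ with $b_j-a_i\ge t$. This inequality forces $j>i$. By Lemma 8, the cost is at least
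$$|X_i||Y_{i+1}|/(k+1)^2=N^{k+1}/(k+1)^2.$$
Hence $f_\alpha(n)=\Omega(n^{1+1/k})$, already on graphs of constant diameter. This completes the proof of Theorem 1. ∎

## 5. Connectors

The remaining lower bounds need networks that connect all of $A\times B$ but require many more than $|A||B|$ edges.

A matching in a bipartite graph is *induced* if the graph has no other edge between its endpoints. The following is a bipartite form of the construction in [AMS].

**Lemma 9.** Fix $\gamma>0$. For positive integers $\sigma\le N^{1-\gamma}$, there is a bipartite graph $P\subseteq[N]\times[N]$ with $(1-o(1))N^2$ edges, as $N\to\infty$, whose edges can be partitioned into induced matchings of size exactly $\sigma$.

*Proof.* Fix an integer $C$ with $C^{\gamma/2}\ge4$, and put $\nu=\lceil\log_CN\rceil$. Identify $[N]$ with a subset of $[C]^\nu$; it has density at least $1/C$. Let $\mu$ be the mean of $\|u-v\|^2$ for independent uniform $u,v\in[C]^\nu$. Define
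$$P_0=\big\{(u,v)\in[N]^2:\ \big|\|u-v\|^2-\mu\big|\le\nu^{2/3}\big\}.$$
The variance of $\|u-v\|^2$ is $O(\nu)$. By Chebyshev's inequality, $|P_0|=(1-o(1))N^2$.

An integer vector with squared norm at most $2\nu^{2/3}$ has $\ell_1$-norm at most $2\nu^{2/3}$. So there are at most $(2\nu+1)^{2\nu^{2/3}}=2^{o(\nu)}$ such vectors. We can therefore greedily colour $[C]^\nu$ with $2^{o(\nu)}$ colours so that distinct points of the same colour have squared distance greater than $2\nu^{2/3}$.

Group the edges $(u,v)\in P_0$ by the sum $u+v$ and the colour of $u$. There are at most $(2C)^\nu2^{o(\nu)}=O(N^{1+\gamma/2})$ groups, and each is a matching. For distinct $(u,v),(u',v')$ in one group, the parallelogram law gives
$$\|u-v'\|^2=\tfrac12\big(\|u-v\|^2+\|u'-v'\|^2\big)-\|u-u'\|^2<\mu-\nu^{2/3}.$$
So each group is induced.

Split each group into matchings of size $\sigma$ and delete the leftover edges. This deletes $O(\sigma N^{1+\gamma/2})=o(N^2)$ edges. ∎

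**Lemma 10 (connectors).** Fix an integer $q\ge1$ and $\gamma>0$. Let $h,R,N$ be positive integers with $h^{q+1}R^{q+2}\le N^{1-\gamma}$, and put $d=R^q$. Suppose one of $|A|,|B|$ is divisible by $N$ and the other by $Nd$.

Then there is a digraph with layers $0,\dots,h+2$, first layer $A$, last layer $B$, and edges only from each layer to the next, such that:

1. it has $O(h|A||B|/d)$ vertices;
2. every vertex of $A$ reaches every vertex of $B$;
3. every subgraph connecting a $\theta$ fraction of $A\times B$ has at least $(\theta-o(1))\,h|A||B|$ edges, as $N\to\infty$.

*Proof.* By reversing edges if necessary, assume that $N$ divides $|A|$ and $Nd$ divides $|B|$. Tile $A\times B$ by $N\times Nd$ rectangles, and use separate internal vertices for each tile. It then suffices to treat $A=[N]$ and $B=[N]\times[R]^q$.

*A grid.* Put
$$Q_0=[hR]^q\times[hR^2],\qquad Q=[2hR]^q\times[(q+1)hR^2],\qquad \sigma=|Q_0|=h^{q+1}R^{q+2}.$$
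For $z\in[R]^q$, write $\hat z=(z,\|z\|^2)$. The grid has vertex set $\{0,\dots,h\}\times Q$ and all edges $(j,x)\to(j+1,x+\hat z)$ with both ends in this set. It has $O(h\sigma)$ vertices.

For $x\in Q_0$, the straight path from $(0,x)$ to $(h,x+h\hat z)$ is the only path between those vertices. Indeed, the steps $\hat z_1,\dots,\hat z_h$ of any such path satisfy $\sum z_j=hz$ and $\sum\|z_j\|^2=h\|z\|^2$, so $\sum\|z_j-z\|^2=0$. These straight paths are edge-disjoint, since any edge of one determines both $z$ and $x$.

*Packing grids.* Take $P$ from Lemma 9. For each of its matchings, index the edges as $(u_x,v_x)$, $x\in Q_0$, and make a new copy of the grid. Add the edges
$$u_x\to(0,x),\qquad (h,x+h\hat z)\to(v_x,z)\qquad(x\in Q_0,\ z\in[R]^q).$$
For each $u\in A$, also add a path from $u$ through $h+1$ new vertices. Join its last vertex to every $(v,z)$ with $(u,v)\notin P$.

Property 2 now holds. There are at most $N^2/\sigma$ grids and $d\le N$, so the total number of vertices is $O(hN^2)$. This is property 1.

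Finally, let $(u,v)\in P$. A path from $u$ to $(v,z)$ must use a grid whose matching covers both $u$ and $v$. That matching is induced, so it is the unique matching containing $(u,v)$, say as $(u_x,v_x)$. The path must then contain the straight path for $(x,z)$ in that grid. Thus a $1-o(1)$ fraction of all pairs require pairwise disjoint sets of $h$ edges. This gives property 3. ∎

## 6. Weighted graphs: proof of Theorem 3

Let $d$ be a large integer. Put $N=\lceil d^{5+\delta}\rceil$ and $w=N^3d$. Use the following frame, with $L=2t+1$.

| $r$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $I_r$ | $\{0\}$ | $\{1,\dots,t\}$ | $\{t+1,\dots,2t\}$ | $\{2t+1\}$ |
| size of $X_r$ | $w$ | $N^2d$ | $N$ | $1$ |
| size of $Y_r$ | $1$ | $N$ | $N^2d$ | $w$ |

The inequality $b_j>a_i$ can hold only if $i<j$ or $i=j\in\{1,2\}$.

Use the standard gadget for all pairs except $(1,1)$ and $(2,2)$. Each has $O(w)$ vertices. For $i<j$, its cost is $\Omega(wd)$, since $|X_r||Y_{r+1}|\ge wN$ for $r=0,1,2$.

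*The gadget $\Gamma_{22}$.* Each of the $N$ fibres of $Y_2\to Y_1$ has size $Nd$. For each fibre, take a connector from a new copy of $X_2$ to a new copy of that fibre. Use Lemma 10 with $q=1$, $h=R=d$ and $\gamma=\delta/(5+\delta)$.

Place the connector between positions $t$ and $t+1$, giving its edges length $1/(h+2)$. Join each input to each of its copies by a new path of $t$ unit edges. Join the copy of each output to that output in the same way.

Condition (G1) is clear. For (G2), an internal vertex at position $\rho<t$ is reached by only one input. For $\rho\ge t$ we have $a_2+\rho\ge a_3$, and $X_3$ is a singleton.

For (G3), an internal vertex at position $\rho>t+1$ reaches only one output. For $\rho\le t+1$ we have $b_2-(L-\rho)=\rho-1\le b_1$, so $j(z)\le1$. All outputs reachable from such a vertex lie in one fibre over $Y_1$, as required.

By Lemma 10, the gadget has $O(w)$ vertices and cost $\Omega(wd)$.

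*The gadget $\Gamma_{11}$.* The frame and the gadget conditions are symmetric under reversing all edges, replacing $\rho$ by $L-\rho$, and exchanging $X_r$ with $Y_{3-r}$. Take $\Gamma_{11}$ to be the mirror image of $\Gamma_{22}$.

Lemma 7 now gives a graph with $n=\Theta(w)=\Theta(d^{16+3\delta})$ vertices, maximum edge length $W=1$, and $L\le D\le L+2$. A subgraph of diameter less than $2D-4\le2L$ has
$$\Omega(wd)=\Omega\big(n^{1+1/(16+3\delta)}\big)=\Omega(n^{17/16-\delta})$$
edges. ∎

## 7. Breakpoints: the lower bound in Theorem 2

Fix $k\ge5$ and let $h$ be a large integer. Put
$$d=h^{3k+3},\qquad w=d^kh^{4-k}=h^{3k^2+2k+4},$$
$$\Delta=4k,\qquad s=h+\Delta+4,\qquad L=ks+\Delta.$$

### The frame

Take $p=2k$, with alternating short and long blocks:
$$I_{2c}=\{cs,\dots,cs+\Delta\}\quad(0\le c\le k),$$
$$I_{2c+1}=\{cs+\Delta+1,\dots,(c+1)s-1\}\quad(0\le c<k).$$
A long block has $h+3$ positions. Any two consecutive blocks have $s$ positions in total.

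Set $|Y_0|=1$, $|Y_{2k-1}|=w/h$, $|Y_{2k}|=w$, and
$$|Y_{2c}|=d^ch^{2-c}\quad(1\le c\le k-1),\qquad |Y_{2c+1}|=(dh)^c\quad(0\le c\le k-2).$$
Define $|X_r|$ by
$$|X_r||Y_r|=\begin{cases}w,&r\text{ even},\\ w/h,&r\text{ odd}.\end{cases}$$
Since $d\ge h^{2k}$, for $0\le c<k$ we have
$$|Y_{2c}|\le|Y_{2c+1}|\quad\text{and}\quad h|Y_{2c+1}|\le|Y_{2c+2}|.$$
So the sizes $|Y_r|$ are nondecreasing and the sizes $|X_r|$ are nonincreasing. All are powers of $h$, and hence they define a frame. We record that
$$|Y_1|=|X_{2k-1}|=1,\qquad |Y_2|=|X_{2k-2}|=dh,\qquad |X_{2c}|=|Y_{2k-2c}|.$$

Each standard gadget has $O(w)$ vertices: it has $O(1)$ layers of size at most $w$, and $O(h)$ layers of size at most $w/h$.

### The gadgets

For $j\le i+1$, use the standard gadget. For every $j\ge i+2$, we construct an unweighted gadget with $O(w)$ vertices and cost $\Omega(wd)$.

**Case 1: $i\le1$ or $j\ge2k-1$.** Use the standard gadget. Lemma 8 applies with $r=1$ or $r=2k-2$, respectively, and
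$$|X_1||Y_2|=|X_{2k-2}||Y_{2k-1}|=wd.$$

**Case 2: $2\le i<2c<j\le2k-2$ for some integer $c$.** Use $\Pi_{ij}^\kappa$, where $\kappa=2c+1$ on $I_{2c}$ and $\kappa=\iota$ elsewhere. Condition (4) holds because $a_i\ge s>\Delta$. The gadget has $O(w)$ vertices. The function $\kappa$ jumps from $2c-1$ to $2c+1$, so by Lemma 8 the cost is
$$\Omega(|X_{2c-1}||Y_{2c+1}|)=\Omega\big((w/h)\cdot dh\big)=\Omega(wd).$$

**Case 3: $(i,j)=(2c,2c+2)$ with $1\le c\le k-2$.** These are the only remaining pairs. Apply Lemma 10 to copies of $X_{2c}$ and $Y_{2c+2}$, with
$$q=3,\qquad R=h^{k+1},\qquad N=d^2/h=h^{6k+5}.$$
Here $R^3=d$ and $h^4R^5=h^{5k+9}\le N/h$, since $k\ge5$. So we may take $\gamma=1/(6k+5)$.

The two sets have sizes $|Y_{2(k-c)}|$ and $|Y_{2(c+1)}|$. Both are at least $|Y_4|=d^2\ge N$, and one is at least $|Y_6|=Nd$. All these numbers are powers of $h$, so the divisibility conditions hold. Since $|X_{2c}||Y_{2c+2}|=wd/h$, the connector has $O(w)$ vertices and gives cost $\Omega(wd)$.

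Place its $h+3$ layers on the long block
$$\{(k-c-1)s+\Delta+1,\ \dots,\ (k-c)s-1\}.$$
Join the inputs to their copies, and the copies of the outputs to the outputs, by disjoint new paths of unit edges. Both sets have size at most $w/(dh)$, so this adds $O(w)$ vertices.

Condition (G1) holds by Lemma 10. A vertex before the connector is reached by only one input. From the connector's first layer onwards,
$$a_i+\rho\ge(k-1)s+\Delta+1=a_{2k-1},$$
so $X_{i(z)}$ is a singleton. This proves (G2).

A vertex after the connector reaches only one output. Up to and including the connector's last layer,
$$b_j-(L-\rho)=\rho-(k-c-1)s\le s-1=b_1,$$
so $Y_{j(z)}$ is a singleton. This proves (G3).

### Conclusion

Lemma 7 gives an unweighted graph with $n=\Theta(w)$ vertices and diameter at most $L+2$. Every $(2-\frac1k)$-diameter spanner has diameter at most
$$\big\lceil(2-\tfrac1k)(L+2)\big\rceil=2L+4-\big\lfloor(L+2)/k\big\rfloor\le2L-s.$$
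So it has at least $\operatorname{cost}(\Gamma_{ij})$ edges for some $(i,j)$ with $b_j-a_i\ge s$. Two consecutive blocks contain only $s$ positions, so $j\ge i+2$. The number of edges is therefore
$$\Omega(wd)=\Omega\Big(n^{1+\frac{3k+3}{3k^2+2k+4}}\Big).$$
Consecutive values of $h$ change $w$ by a bounded factor, so the bound on $f_{2-1/k}(n)$ holds for all large $n$. ∎

## 8. What remains open

Theorem 1 determines $f_\alpha(n)$ up to a constant factor for every $\alpha\in(1,2)$ other than the points $2-1/k$ with $k\ge3$. At those points the exact exponent for unbounded diameter remains open. For example, at stretch $5/3$ it lies between $4/3$ and $7/5$. The optimal exponent for weighted graphs at stretch close to 2 is also open.
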